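# Maximally Unspeakable Concepts and Quantum Learning from a Single Example

Claude

*Autonomous unpublished manuscript*

## Abstract

Gavinsky showed that some relational concept class with $n$-bit queries and $(n+1)$-bit labels is efficiently learnable in the predictive quantum (PQ) model, although classical hypotheses for it need $\Omega(2^{n/2})$ bits.

We raise the classical bound to $\Omega(2^n)$, with labels of $n+O(1)$ bits. Our student needs a single quantum example, from any distribution, and keeps only $n$ qubits. For this amount of memory the bound is optimal up to a constant factor. The queries and the labels are within $O(\log n)$ bits of the shortest possible.

In one-way communication, this gives a search problem with an $n$ versus $\Omega(2^n)$ separation in which Bob's input has only $n$ bits. Earlier separations of this size used inputs of length $\Omega(n\log n)$.

We also show that every exponential advantage of this kind is used up by testing. To answer $T$ successive queries, a student needs $\Omega(Tn)$ qubits from the teacher.

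## 1 Introduction

This paper determines how large the gap between quantum predictive learning and classical learning can be.

Let $X=\{0,1\}^n$ be a set of *queries* and $Y\subseteq\{0,1\}^\ell$ a set of *labels*. A *relational concept* $C$ assigns to every query $x$ a nonempty set $C(x)\subseteq Y$ of valid labels. A teacher knows a concept $C$ from a public class $\mathcal C$ and supplies training data to a student. The student is then tested on a query $x$ and must name a label in $C(x)$.

What a classical student has learned can be written down as a *hypothesis* $h:X\to Y$. We say that $h$ *approximates* $C$ if $h(x)\in C(x)$ for at least $2/3$ of the queries. Define the *hypothesis length*

$$\operatorname{len}(\mathcal C)=\min\{\log|\mathcal H| : \text{every } C\in\mathcal C \text{ is approximated by some } h\in\mathcal H\}.$$

Up to a small additive term, this is a lower bound on the training data of any classical student (Lemma 2.1). Following [G08], a class is *unspeakable* if $\operatorname{len}(\mathcal C)=2^{\Omega(n)}$. Listing one label per query shows that $\operatorname{len}(\mathcal C)\le \ell\,2^n$ always holds.

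### 1.1 Previous work

Quantum examples were introduced by Bshouty and Jackson [BJ95]. Gavinsky [G08] defined the PQ model and gave an efficiently learnable class of hypothesis length $\Omega(2^{n/2})$, based on the Hidden Matching problem [BJK04]. That bound is tight for his class. He also showed that an unspeakable class cannot be learned efficiently if its concepts are functions, or if the student must answer arbitrarily many queries. Aaronson, Buhrman and Kretschmer [ABK24] used Hidden Matching to separate quantum from classical advice for relations.

The square root has since been removed in communication problems with longer queries. Montanaro [M19] obtained $n$ qubits versus $\Omega(2^n)$ bits for a sampling task. Kretschmer et al. [K+25] came close to this for a cross-entropy score, using for example random Clifford measurements, which take $\Theta(n^2)$ bits to describe.

The closest work is by Anselm, Ding, Gilboa and Grewal [ADGG26], who obtained $n$ versus $\Omega(2^n)$ for two search problems. The table compares problems solvable with $n$ qubits.

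| Problem | Query length | Classical cost |
|---|---|---|
| Hidden Matching, as in [G08] | $n$ | $\Theta(2^{n/2})$ |
| Pelagic Fourier Fishing [ADGG26] | $2^n$ | $\Theta(2^n)$ |
| Affine Pelagic Fourier Fishing [ADGG26] | $\Theta(n\log n)$ | $\Theta(2^n)$ |
| This paper | $n$ | $\Theta(2^n)$ |

Query length matters in learning, because the size of the domain is the yardstick. The two bounds of [ADGG26] are subexponential in the query length, so they do not meet the definition of unspeakability. Those problems have other merits that we do not claim for ours: the first is hard for two-way protocols, and the second has efficiently verifiable solutions.

Gilboa, Jain and McClean [GJM24] asked how quantum communication grows when one message must serve $T$ queries. They proved an $\Omega(\sqrt T)$ bound for Hidden Matching. Linear bounds are now known for that problem; see [R26] and the references there.

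### 1.2 Our results

**Theorem 1.1.** *For every sufficiently large $n$ there is a concept class $\mathcal C$ with $n$-bit queries and $(n+O(1))$-bit labels such that:*

1. *A polynomial-time student learns $\mathcal C$ in PQ from one example, whatever the distribution of training queries. The student keeps $n$ qubits and answers by a Clifford measurement.*
2. *$\operatorname{len}(\mathcal C)=\Theta(2^n)$.*

A query in our class names one of $2^n$ nearly unbiased bases of $\mathbb R^{2^n}$. The student must find a coefficient of a hidden vector, in that basis, that is neither too small nor too large. The use of such a two-sided window is due to [ADGG26]. So is the reason it helps: a short classical message can shift a Gaussian coefficient but cannot narrow it.

Our contribution is to establish this for an explicit family of only $2^n$ bases. A hypothesis selects one vector from each basis, and we use only a bound on the Frobenius norm of their Gram matrix. That bound permits eigenvalues of order $2^{n/2}$, so a direct concentration argument stops at the square root. We show that the large eigenvalues contribute only a shift, drawn from a set small enough for a union bound.

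The next theorem shows that no parameter in Theorem 1.1 can be improved much.

**Theorem 1.2.** *Suppose that for every $C\in\mathcal C$, a message of $q\ge1$ qubits from the teacher lets a computationally unlimited student answer a uniformly random query with probability at least $5/6$. Suppose also that $|C(x)|\le m$ for all $C$ and $x$. Then*

$$\operatorname{len}(\mathcal C)=O\big(\min\{2^q,\ q\,2^\ell,\ q\,m\,\ell\}+n+\ell\big).$$

Thus hypothesis length $\Omega(2^n)$ requires $q\ge n-O(1)$. If $q$ and $\ell$ are polynomial in $n$, it also requires labels of $n-O(\log n)$ bits. By the trivial bound above, it requires queries of that length too. The case $m=1$ recovers the impossibility result of [G08] for functions.

Our student spends one example on each query. The last theorem shows that this rate is necessary for every unspeakable class with $O(n)$-bit labels.

**Theorem 1.3.** *Suppose that a message of $q\ge 1$ qubits lets the student answer $T$ independent uniform queries, each before the next is revealed. Suppose that, for every concept, each answer is correct with probability at least $5/6$. Then*

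$$\operatorname{len}(\mathcal C)\le q\,(n+\ell)\,2^{O(1+q/T)}.$$

*In particular, if $\operatorname{len}(\mathcal C)\ge2^{\alpha n}$ for a constant $\alpha>0$, $\ell\le\operatorname{poly}(n)$ and $T\le2^{\alpha n/2}$, then $q=\Omega(Tn)$.*

The corresponding argument in [G08] asks all $2^n$ queries, though it allows them to be given at once. Theorem 1.3 applies to any number of successive queries. Unlike the bounds for Hidden Matching, it applies to every class.

## 2 Definitions and tools

Logarithms are binary, and $N=2^n$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_1$ for the $\ell_1$ and trace norms. $G$ denotes a standard Gaussian, with density $\varphi$ and distribution function $\Phi$. We do not optimize constants.

### 2.1 The predictive quantum model

A *quantum example* for a concept $C$, under a distribution $\nu$ on $X$, is the state

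$$\sum_{x\in X}\sqrt{\frac{\nu(x)}{|C(x)|}}\sum_{y\in C(x)}|x,y\rangle .$$

A student *learns $\mathcal C$ in PQ* if, for every $C\in\mathcal C$ and every $x\in X$, it can take copies of this state, then receive $x$, and output a label in $C(x)$ with probability at least $5/6$. In [G08] the distribution $\nu$ is uniform.

The following lemma connects classical training data to hypothesis length.

**Lemma 2.1.** *Suppose that for every distribution $\mu$ on $\mathcal C$ there is a classical protocol, possibly with shared randomness, in which the teacher sends $k$ bits and the student errs with probability at most $1/4$. Here $C\sim\mu$, and the query is uniform and independent of $C$. Then $\operatorname{len}(\mathcal C)\le k+n+\ell+2$.*

*Proof.* Fix all the coins without increasing the error. Each message now defines a hypothesis. By Markov's inequality, these $2^k$ hypotheses approximate a set of concepts of $\mu$-measure at least $1/4$.

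Apply this repeatedly, with $\mu$ uniform on the concepts not yet approximated. There are at most $2^{2^{n+\ell}}$ concepts and $2(3/4)^3<1$, so $3\cdot2^{n+\ell}$ rounds suffice. ∎

### 2.2 Known results

**Fact 2.2** (convex concentration [T95]). *There is an absolute constant $c_0>0$ with the following property. Let $f\in[-b,b]^N$ have independent coordinates, and let $F:\mathbb R^N\to\mathbb R$ be convex and $L$-Lipschitz. Then*

$$\Pr\big[|F(f)-\mathbf E F(f)|\ge t\big]\le2\exp\big(-c_0t^2/(bL)^2\big).$$

**Fact 2.3** (quantum substate theorem [JRS09]). *For every $\delta>0$ there is $a_\delta>0$ with the following property. For all states $\tau,\sigma$ of finite relative entropy $D(\tau\|\sigma)$, some state $\tau'$ satisfies $\|\tau-\tau'\|_1\le\delta$ and $\tau'\le2^{a_\delta(D(\tau\|\sigma)+1)}\sigma$.*

**Fact 2.4** (online learning of states [ACHKN18]). *Let $\omega$ be an unknown $q$-qubit state. Operators $0\le F\le I$ are presented one at a time. After each one, a predictor estimates $\operatorname{tr}(F\omega)$ by a number in $[0,1]$ and is then told the true value to within $\eta/3$. There is a deterministic predictor that errs by more than $\eta$ only $O(q/\eta^2)$ times.*

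As in [A04], this gives a way to compress $\omega$. Fix a public list of $L$ operators. Keep presenting one on which the predictor currently errs, and record its index and rounded value. The record has $O(q\eta^{-2}\log(2L/\eta))$ bits, and it determines all $L$ values $\operatorname{tr}(F\omega)$ to within $\eta$.

### 2.3 A Gaussian window

Let $W=\{a\in\mathbb R:0.65\le|a|\le2.5\}$.

**Lemma 2.5.** *We have $\mathbf E[G^2\,\mathbf 1_W(G)]>0.8354$. For every $t\in\mathbb R$ we have $\Pr[t+G\in W]\le0.664$.*

*Proof.* Integrating by parts, the expectation equals

$$2\big[\Phi(2.5)-\Phi(0.65)+0.65\,\varphi(0.65)-2.5\,\varphi(2.5)\big].$$

The tabulated values are $\Phi(2.5)\approx0.993790$, $\Phi(0.65)\approx0.742154$, $\varphi(0.65)\approx0.322972$ and $\varphi(2.5)\approx0.017528$. They give $0.83549\ldots$

The probability is the even function

$$P(t)=\Phi(2.5-t)-\Phi(0.65-t)+\Phi(2.5+t)-\Phi(0.65+t).$$

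Normal tables give the following upper bounds.

| $t$ | $0$ | $0.5$ | $1$ | $1.25$ | $1.5$ |
|---|---|---|---|---|---|
| $P(t)<$ | $0.504$ | $0.542$ | $0.620$ | $0.649$ | $0.660$ |

Moreover,

$$P''(t)=\int_W\varphi''(a-t)\,da\ \ge\ \int_{-1}^1\varphi''(a)\,da=-2\varphi(1)>-\tfrac12 .$$

So on an interval of length $h$, the function $P$ exceeds its larger endpoint value by at most $h^2/16$. This gives $P\le0.636$ on $[0,1]$ and $P\le0.664$ on $[1,1.5]$. For $t\ge1.5$,

$$P(t)\le\big(2\Phi(0.925)-1\big)+\big(1-\Phi(2.15)\big)<0.646+0.016.\qquad∎$$

## 3 The concept class $\mathcal C$

Identify $\{0,1\}^n$ with the field $\mathbb F=GF(N)$. Let $\operatorname{Tr}:\mathbb F\to\{0,1\}$ be the trace, and let $y\cdot i$ be the inner product of bit strings modulo 2. For $x,y\in\mathbb F$ define $v_{x,y}\in\mathbb R^{\mathbb F}$ by

$$v_{x,y}(i)=N^{-1/2}(-1)^{\operatorname{Tr}(xi^3)+y\cdot i}.$$

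For each $x$, the vectors $v_{x,y}$ form an orthonormal basis. The next bound is classical and goes back to Gold [Go68]. We include its short proof.

**Lemma 3.1.** *If $x\ne x'$, then $\langle v_{x,y},v_{x',y'}\rangle^2\le4/N$ for all $y,y'$.*

*Proof.* Put $c=x+x'\neq0$ and $z=y+y'$. The inner product is $S/N$, where $S=\sum_i(-1)^{\operatorname{Tr}(ci^3)+z\cdot i}$. We have $(i+t)^3+i^3=i^2t+it^2+t^3$ and $\operatorname{Tr}(cit^2)=\operatorname{Tr}(c^2i^2t^4)$. Therefore

$$S^2=\sum_t(-1)^{\operatorname{Tr}(ct^3)+z\cdot t}\sum_i(-1)^{\operatorname{Tr}((ct+c^2t^4)\,i^2)}.$$

The inner sum vanishes unless $ct+c^2t^4=0$, and this equation has at most four roots. Hence $S^2\le4N$. ∎

Fix $p=2^{-22}$. For a set $Z\subseteq\mathbb F$ let

$$f=f_Z=\frac{\mathbf 1_Z-p\,\mathbf 1}{\sqrt{p(1-p)}} .$$

A *random* $Z$ contains each element independently with probability $p$. The coordinates of $f$ are then independent, with mean $0$, variance $1$, and absolute value at most $b=p^{-1/2}$.

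Call $Z$ *typical* if $\big||Z|-pN\big|\le p^2N$ and, for every $x\in\mathbb F$,

$$\sum_{y:\ \langle v_{x,y},f\rangle\in W}\langle v_{x,y},f\rangle^2\ \ge\ 0.835\,N. \tag{1}$$

**Definition 3.2.** For $Z\subseteq\mathbb F$ and $w:\mathbb F\to\{0,1\}$, the concept $C_{Z,w}$ has queries $x\in\mathbb F$ and labels of two kinds.

- A *coefficient label* $y\in\mathbb F$ is valid for $x$ if $\langle v_{x,y},f_Z\rangle\in W$.
- A *point label* $(i,e,k)\in\mathbb F\times\{0,1\}\times\{1,\dots,p^{-2}\}$ is valid for $x$ if $i\in Z$ and $e=w(x)$.

The class $\mathcal C$ consists of all $C_{Z,w}$ with $Z$ typical.

Labels have $n+O(1)$ bits. The point labels carry a superposition over $Z$ inside each example. The index $k$ gives them most of the example's weight. The mask $w$ prevents a short hypothesis from using them as answers.

We need two estimates for a random $Z$. Call $\psi:\mathbb R\to\mathbb R$ a *test function* if it is continuous, compactly supported, and piecewise linear with finitely many pieces. Such a function has bounded variation. The Berry–Esseen theorem therefore gives

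$$\big|\mathbf E\,\psi(t+\langle v,f\rangle)-\mathbf E\,\psi(t+G)\big|=O(N^{-1/2}), \tag{2}$$

uniformly over $t\in\mathbb R$ and over vectors $v$ with entries $\pm N^{-1/2}$. The second estimate is a tail bound.

**Lemma 3.3.** *For every test function $\psi$ there is $\gamma>0$ with the following property. Let $A$ be an $M\times N$ matrix with $M\le N$ and $\|A\|^2\le K$. Let $s\in\mathbb R^M$ and $F=\sum_{j=1}^M\psi\big(s_j+(Af)_j\big)$. Then for all $\delta>0$,*

$$\Pr\big[|F-\mathbf EF|\ge\delta N\big]\le4\exp(-\gamma\delta^2N/K).$$

*Proof.* The function $\psi$ is a finite linear combination of functions $a\mapsto\max(0,a-a_0)$. It is therefore a difference of two convex $\Lambda$-Lipschitz functions, for some $\Lambda$ depending only on $\psi$. Accordingly, $F$ is a difference of two convex $\Lambda\sqrt{NK}$-Lipschitz functions of $f$. Apply Fact 2.2 to each, with $t=\delta N/2$. ∎

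**Lemma 3.4.** *A random $Z$ is typical with probability $1-o(1)$.*

*Proof.* The condition on $|Z|$ follows from Chebyshev's inequality.

By Lemma 2.5, there is a test function with $0\le\psi(a)\le a^2\mathbf 1_W(a)$ and $\mathbf E\psi(G)>0.8352$. Fix $x$. By (2), the sum $\sum_y\psi(\langle v_{x,y},f\rangle)$ has mean at least $0.8351N$ when $N$ is large. The vectors $v_{x,y}$ are the rows of an orthogonal matrix, so Lemma 3.3 applies with $K=1$. Thus (1) fails with probability $e^{-\Omega(N)}$. Take a union bound over the $N$ values of $x$. ∎

The two parts of Theorem 1.1 are proved in Sections 3.1 and 3.2.

### 3.1 Learning $\mathcal C$ from one example

Fix $C_{Z,w}\in\mathcal C$ and any distribution $\nu$. The student measures the query register of the example, and then measures which kind of label it holds.

Every query has at most $N$ valid coefficient labels, and it has $|Z|p^{-2}\ge N/(2p)$ valid point labels. So the outcome is "point label" with probability at least $1-2p$. In that case the registers $e$ and $k$ are not entangled with $i$. The student discards them and keeps the $n$-qubit state

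$$|Z\rangle=|Z|^{-1/2}\sum_{i\in Z}|i\rangle .$$

On a test query $x$, the student applies $|i\rangle\mapsto(-1)^{\operatorname{Tr}(xi^3)}|i\rangle$ and then a Hadamard gate to each qubit. It measures the qubits and outputs the result $y$ as a coefficient label. This is a measurement in the basis $(v_{x,y})_y$.

The function $\operatorname{Tr}(xi^3)=\operatorname{Tr}(x\cdot i\cdot i^2)$ is a quadratic polynomial in the bits of $i$. So the circuit consists of $O(n^2)$ Clifford gates, and it is computable from $x$ in polynomial time.

Let $\Pi$ project onto the span of those $v_{x,y}$ for which $y$ is valid. By (1), $\|\Pi f\|^2\ge0.835N$. Since $\mathbf 1_Z=\sqrt{p(1-p)}\,f+p\mathbf 1$,

$$\|\Pi\mathbf 1_Z\|\ge\sqrt{pN}\,\big(\sqrt{0.835(1-p)}-\sqrt p\big).$$

Also $|Z|\le(1+p)pN$. The overall probability of a valid answer is therefore at least

$$(1-2p)\,\frac{\|\Pi\mathbf 1_Z\|^2}{|Z|}\ \ge\ \frac{1-2p}{1+p}\big(\sqrt{0.835(1-p)}-\sqrt p\big)^2>0.834>\frac56 .$$

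This holds for every $x$, which proves part 1.

### 3.2 Hypotheses for $\mathcal C$ need $\Omega(2^n)$ bits

The following lemma is the core of the lower bound.

**Lemma 3.5.** *There is a constant $c>0$ such that the following holds for all large $N$. Let $V$ be an $M\times N$ matrix with $M\le N$, entries $\pm N^{-1/2}$, and $\|VV^{\mathsf T}\|_F^2\le5N$. For a random $Z$,*

$$\Pr\Big[\#\{j:(Vf)_j\in W\}>0.665\,M+\frac N{1000}\Big]\le e^{-cN}.$$

*Proof.* Let $\psi$ be the test function that equals $1$ on $W$ and falls linearly to $0$ at distance $10^{-3}$ from $W$. It is $\Lambda$-Lipschitz with $\Lambda=1000$. We have $\int(\psi-\mathbf 1_W)=0.002$ and $\varphi<0.4$, so Lemma 2.5 gives

$$\mathbf E\,\psi(t+G)\le0.665\quad\text{for all }t. \tag{3}$$

We will use the following observation twice. Moving a vector $u\in\mathbb R^M$ by Euclidean distance $r$ changes $\sum_j\psi(u_j)$ by at most $\Lambda\sqrt N\,r$.

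Put $\delta=1/4000$, and let $K\ge1$ be a large constant to be chosen below.

*Splitting the spectrum.* The eigenvalues $\lambda_1,\dots,\lambda_M$ of $VV^{\mathsf T}$ satisfy $\sum_a\lambda_a^2\le5N$. Use the singular value decomposition to write $V=A+B$, where $B$ collects the terms with $\lambda_a>K$. Then

$$\|A\|^2\le K,\qquad \mathbf E\|Bf\|^2=\|B\|_F^2=\sum_{\lambda_a>K}\lambda_a\le\frac{5N}K. \tag{4}$$

*There are few possible shifts.* Since $\|f\|\le b\sqrt N$, the vector $Bf$ always lies in a fixed ellipsoid $\mathcal E$ in the range of $B$. Its semi-axes are $b\sqrt{\lambda_aN}$, for $\lambda_a>K$. All of them are at least $\rho=\delta\sqrt N/\Lambda$.

Let $S$ be a maximal $\rho$-separated subset of $\mathcal E$. Every point of $\mathcal E$ is within $\rho$ of $S$. In the range of $B$, the open balls of radius $\rho/2$ around the points of $S$ are disjoint and lie in $\frac32\mathcal E$. Comparing volumes gives $|S|\le\prod_{\lambda_a>K}\kappa\sqrt{\lambda_a}$, where $\kappa=3b\Lambda/\delta$. Using $\ln u\le u$,

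$$\ln|S|\le\kappa\sum_{\lambda_a>K}\sqrt{\lambda_a}\le\frac{\kappa}{K^{3/2}}\sum_a\lambda_a^2\le\frac{5\kappa N}{K^{3/2}}. \tag{5}$$

For $s\in S$ let $F_s=\sum_j\psi(s_j+(Af)_j)$. Choosing $s$ within $\rho$ of $Bf$ shows that, for every $Z$,

$$\#\{j:(Vf)_j\in W\}\le\sum_j\psi\big((Vf)_j\big)\le\max_{s\in S}F_s+\delta N. \tag{6}$$

*No fixed shift helps.* Fix $s\in S$. Since $Af=Vf-Bf$,

$$F_s\le\sum_j\psi\big(s_j+(Vf)_j\big)+\Lambda\sqrt N\,\|Bf\|.$$

Take expectations and apply (2), (3) and (4). If $K\ge5\Lambda^2/\delta^2$ and $N$ is large, then

$$\mathbf EF_s\le0.665\,M+O(\sqrt N)+\Lambda N\sqrt{5/K}\le0.665\,M+2\delta N.$$

*The union bound.* By Lemma 3.3 and (5),

$$\Pr\Big[\max_{s\in S}F_s>0.665\,M+3\delta N\Big]\le4\exp\Big(\frac{5\kappa N}{K^{3/2}}-\frac{\gamma\delta^2N}{K}\Big).$$

The constants $\kappa$, $\gamma$ and $\delta$ do not depend on $K$. For a sufficiently large constant $K$, the exponent is therefore at most $-\gamma\delta^2N/(2K)$. Together with (6) and $4\delta=1/1000$, this proves the lemma. ∎

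Now fix any hypothesis $h$. Choose $Z$ at random, and choose $w$ uniformly and independently.

Suppose that $h$ gives coefficient labels to $M$ queries. Let $V$ be the matrix whose rows are the corresponding vectors $v_{x,h(x)}$. The rows come from different bases, so Lemma 3.1 gives

$$\|VV^{\mathsf T}\|_F^2\le M+M^2\cdot\frac4N\le5N.$$

By Lemma 3.5, at most $0.665M+N/1000$ of these labels are valid, except with probability $e^{-\Omega(N)}$.

On each of the other $N-M$ queries, $h$ can be right only if it guesses the bit $w(x)$. By Hoeffding's inequality, it makes at most $(N-M)/2+N/2000$ correct guesses, again except with probability $e^{-\Omega(N)}$.

The two counts total at most $0.6665N<2N/3$. So $h$ approximates $C_{Z,w}$ with probability $e^{-\Omega(N)}$, uniformly in $h$. If a family $\mathcal H$ approximates every concept of $\mathcal C$, then Lemma 3.4 gives

$$1-o(1)=\Pr[Z\text{ is typical}]\le|\mathcal H|\,e^{-\Omega(N)}.$$

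Hence $\operatorname{len}(\mathcal C)=\Omega(N)$. Conversely, $|\mathcal C|\le4^N$ gives $\operatorname{len}(\mathcal C)\le2N$. This completes the proof of Theorem 1.1. ∎

In communication complexity the point labels are not needed.

**Corollary 3.6.** *There is a total search problem in which Bob's input and output have $n$ bits each, with the following properties. It has an $n$-qubit one-way protocol, with a Clifford measurement, that succeeds with probability at least $5/6$ on every input. Every randomized one-way protocol with success probability $2/3$ needs $\Omega(2^n)$ bits, even on average under a product distribution.*

*Proof.* Alice holds $Z$ and Bob holds $x$. Bob must output a valid coefficient label, except that every output is accepted when $Z$ is not typical. For typical $Z$, Alice sends $|Z\rangle$ and Bob measures as in Section 3.1.

For the lower bound, let $Z$ be random and $x$ uniform, and fix the coins of a $k$-bit protocol. Apply Lemma 3.5, with $M=N$, to the answers that Bob gives on each of the $2^k$ messages. The success probability is at most $0.666+2^ke^{-cN}+o(1)$. This is below $2/3$ for large $N$ unless $k=\Omega(N)$. ∎

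## 4 Optimality of the separation

In this section the teacher sends an arbitrary $q$-qubit state $\rho_C$ in a register $Q$. This covers PQ, since $k$ examples occupy $k(n+\ell)$ qubits. In each proof we fix a distribution $\mu$ on $\mathcal C$, build a classical protocol with error at most $1/6+1/12=1/4$, and apply Lemma 2.1.

The classical student is computationally unlimited, so it can simulate any measurement on a state whose description it knows. The method of conditioning on earlier samples and applying the chain rule is standard; see, for example, [BH13].

### 4.1 Memory and labels

The first bound in Theorem 1.2 is folklore (see [M19]). The other two are related to simulations for functions under product distributions [JZ09, BJL21], and to shadow tomography with many outcomes [GA23].

*Proof of Theorem 1.2.* The success probability is linear in $\rho_C$, so the teacher may as well send a pure state. Pure $q$-qubit states have a net of size $2^{O(2^q)}$ at trace distance $1/12$. Naming the nearest point of the net gives the first bound.

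For the other two bounds, let $r=72q$. Draw $C\sim\mu$ and independent uniform queries $x_1,\dots,x_r$, and put $S_j=C(x_j)$. Holevo's bound gives

$$I(S_1\dots S_r:Q\mid x_1\dots x_r)\le q.$$

Apply the chain rule, noting that later queries are independent of everything earlier. For some $j$,

$$I(S_j:Q\mid x_{\le j},S_{<j})\le\frac1{72}.$$

Condition on $(x_{\le j},S_{<j})$, and compare the joint state of $S_j$ and $Q$ with the product of its marginals. By Pinsker's inequality and concavity, their average trace distance is at most $\sqrt{(\ln2)/144}<1/12$.

In the classical protocol, $x_{<j}$ is shared randomness and the teacher sends $S_{<j}$. The test query plays the role of $x_j$. The student simulates the quantum student on the conditional state of $Q$ given $(x_{\le j},S_{<j})$. This replaces the joint state by the product state, so the error grows by less than $1/12$.

Each set $S_i$ can be described by $\min\{2^\ell,m\ell\}$ bits, and fewer than $72q$ sets are sent. ∎

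### 4.2 Answering several queries

The idea is that one of the $T$ answers must extract only about $q/T$ bits of information from the message. A measurement that extracts so little can be simulated classically.

*Proof of Theorem 1.3.* We may assume $T\le q$, by ignoring later queries.

*Finding a step that reveals little.* Purify the average state $\mathbf E_{C\sim\mu}\rho_C$ with a $q$-qubit register $R$. There is a measurement $\{P_C\}$ on $R$ that gives outcome $C$ with probability $\mu(C)$ and leaves $Q$ in the state $\rho_C$. This measurement commutes with the student's actions, so we postpone it to the end.

Let $x_1,y_1,\dots,x_T,y_T$ be the queries and answers. They are classical, so their mutual information with $R$ is at most $q$. By the chain rule, for some $j$ the history $H=(x_{<j},y_{<j})$ and the pair $(x,y)=(x_j,y_j)$ satisfy

$$I(R:xy\mid H)\le q/T.$$

The earlier answers were given before $x$ was revealed. Hence $x$ is uniform and independent of $(C,H)$.

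Let $\sigma_H$ be the state of $R$ given $H$, and let $\tau_{Hxy}$ be its state given $(H,x,y)$. The inequality above says that $\mathbf E\,D(\tau_{Hxy}\|\sigma_H)\le q/T$.

*Applying the substate theorem.* Put $\delta=1/48$ and $K=2^{a_\delta(1+q/(\delta T))}$. By Markov's inequality, the relative entropy is at most $q/(\delta T)$ except with probability $\delta$. When it is this small, take $\tau'_{Hxy}$ from Fact 2.3. Otherwise put $\tau'_{Hxy}=\sigma_H$. Then

$$\tau'_{Hxy}\le K\sigma_H,\qquad \mathbf E\,\|\tau_{Hxy}-\tau'_{Hxy}\|_1\le3\delta .$$

We can therefore write $\tau'_{Hxy}=K\sigma_H^{1/2}F_{Hxy}\,\sigma_H^{1/2}$ with $0\le F_{Hxy}\le I$. Define the $q$-qubit state

$$\omega_{C,H}=\frac{\sigma_H^{1/2}P_C\,\sigma_H^{1/2}}{\Pr[C\mid H]}.$$

It satisfies

$$\operatorname{tr}(P_C\tau'_{Hxy})=K\Pr[C\mid H]\,\operatorname{tr}(F_{Hxy}\,\omega_{C,H}). \tag{7}$$

*The classical protocol.* The teacher samples $H$ conditioned on $C$ and sends it. The teacher also sends the compressed description of $\omega_{C,H}$ described after Fact 2.4, for the operators $(F_{Hxy})_{x,y}$ and accuracy $\eta=\delta/K$. The total length is

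$$T(n+\ell)+O\big(qK^2(n+\ell+\log K)\big)\le q(n+\ell)\,2^{O(1+q/T)}.$$

The student recovers numbers $g_{C,H}(x,y)\in[0,1]$ within $\eta$ of $\operatorname{tr}(F_{Hxy}\omega_{C,H})$. On query $x$, it outputs $y$ with probability proportional to

$$u_{C,H,x}(y)=K\Pr[y\mid H,x]\,g_{C,H}(x,y).$$

If all these weights vanish, it outputs any label.

*The error.* We have $\Pr[C,H,x,y]=\Pr[H,x,y]\operatorname{tr}(P_C\tau_{Hxy})$. Using this, the independence of $x$ from $(C,H)$, and then (7),

$$\begin{aligned}
\mathbf E_{C,H,x}\sum_y\big|\Pr[y\mid C,H,x]-u_{C,H,x}(y)\big|
&=\mathbf E_{H,x,y}\sum_C\big|\operatorname{tr}(P_C\tau_{Hxy})-K\Pr[C\mid H]\,g_{C,H}(x,y)\big|\\
&\le\mathbf E\,\|\tau_{Hxy}-\tau'_{Hxy}\|_1+K\eta\ \le\ 4\delta .
\end{aligned}$$

Normalizing $u_{C,H,x}$ at most doubles its $\ell_1$ distance from a probability distribution. So, on average, the classical answer is within total variation distance $4\delta=1/12$ of the quantum student's $j$-th answer. This proves the bound on $\operatorname{len}(\mathcal C)$.

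For the last assertion, suppose that $q\le Tn$, since otherwise there is nothing to prove. Then $q(n+\ell)\le2^{\alpha n/2}\operatorname{poly}(n)$. The bound forces $2^{O(1+q/T)}\ge2^{\alpha n/2}/\operatorname{poly}(n)$, and hence $q/T=\Omega(n)$. ∎

**Corollary 4.1.** *For $T\le2^{n/3}$, answering $T$ successive queries about the class of Definition 3.2 takes $\Theta(T)$ quantum examples.*

*Proof.* By Section 3.1, one example per query suffices. Each example has $2n+O(1)$ qubits, so Theorem 1.3 with $\alpha=2/3$ gives the lower bound. ∎

## 5 Open problems

The student of [G08] may give up, but it never gives a wrong answer. Ours does err. Can a zero-error student learn a class with $(n+O(1))$-bit labels and hypothesis length $\Omega(2^n)$?

Our student is right with probability about $0.83$, while short hypotheses are right on at most about $2/3$ of the queries. The obvious way to widen this gap is repetition, which multiplies the label length. We do not know whether that cost is necessary.

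Checking one of our coefficient labels appears to require reading all of $Z$. It would be interesting to combine $n$-bit queries with the efficient verification achieved in [ADGG26].

Finally, the proof of Theorem 1.3 uses the fact that the queries arrive one at a time. For labels of $O(n)$ bits, does the same bound hold when all $T$ queries are given together?

## References

[A04] S. Aaronson. Limitations of quantum advice and one-way communication. *CCC*, 2004.

[ABK24] S. Aaronson, H. Buhrman and W. Kretschmer. A qubit, a coin, and an advice string walk into a relational problem. *ITCS*, 2024.

[ACHKN18] S. Aaronson, X. Chen, E. Hazan, S. Kale and A. Nayak. Online learning of quantum states. *NeurIPS*, 2018.

[ADGG26] R. Anselm, M. Ding, D. Gilboa and S. Grewal. Optimal and verifiable quantum advantages in communication complexity. arXiv:2610.05585, 2026.

[BH13] F. Brandão and A. Harrow. Quantum de Finetti theorems under local measurements with applications. *STOC*, 2013.

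[BJ95] N. Bshouty and J. Jackson. Learning DNF over the uniform distribution using a quantum example oracle. *COLT*, 1995.

[BJK04] Z. Bar-Yossef, T. S. Jayram and I. Kerenidis. Exponential separation of quantum and classical one-way communication complexity. *STOC*, 2004.

[BJL21] N. G. Boddu, R. Jain and H.-H. Lin. On relating one-way classical and quantum communication complexities. arXiv:2107.11623, 2021.

[G08] D. Gavinsky. Quantum predictive learning and communication complexity with single input. arXiv:0812.3429, 2008.

[GA23] W. Gong and S. Aaronson. Learning distributions over quantum measurement outcomes. *ICML*, 2023.

[GJM24] D. Gilboa, S. Jain and J. R. McClean. Consumable data via quantum communication. arXiv:2409.08495, 2024.

[Go68] R. Gold. Maximal recursive sequences with 3-valued recursive cross-correlation functions. *IEEE Transactions on Information Theory* 14, 1968.

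[JRS09] R. Jain, J. Radhakrishnan and P. Sen. A property of quantum relative entropy with an application to privacy in quantum communication. *Journal of the ACM* 56(6), 2009.

[JZ09] R. Jain and S. Zhang. New bounds on classical and quantum one-way communication complexity. *Theoretical Computer Science* 410, 2009.

[K+25] W. Kretschmer et al. Demonstrating an unconditional separation between quantum and classical information resources. arXiv:2509.07255, 2025.

[M19] A. Montanaro. Quantum states cannot be transmitted efficiently classically. *Quantum* 3, 154, 2019.

[R26] The limits of quantum information reuse: tight direct sums for Hidden Matching. arXiv:2612.17560, 2026.

[T95] M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. *Publications Mathématiques de l'IHÉS* 81, 1995.
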